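\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{{\bf R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\baselineskip 14pt

\title[Inverse scattering from a cusp]{A short proof that the generalized S-matrix determines an asymptotically hyperbolic orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isozaki, Kurylev and Lassas showed that an asymptotically hyperbolic orbifold of dimension $n\geq2$ is determined by the generalized S-matrix of one cusp. We give a short proof, which needs neither uniform resolvent estimates nor a stepwise reconstruction of the orbifold. It uses the data only on a set of frequencies of positive measure. The sharp unique continuation theorem for waves, on which the proof rests, is derived from the classical elliptic Carleman estimate.
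\end{abstract}

\begin{center}
{\large Contents}
\end{center}

\S1 Introduction

\S2 Outgoing solutions and the resolvent

\S3 Generalized S-matrix

\S4 Wave equation on orbifolds

\S5 Orbifold isomorphism


\section{Introduction}

\subsection{Assumptions on the orbifold}
The setting is that of \cite{IKL13}. Let $\M$ be a connected, complete Riemannian orbifold of dimension $n\geq2$ (see Subsection 1.4), covered by open sets
$$
\M=\mathcal K\cup\M_1\cup\cdots\cup\M_{N+N'},\qquad N\geq1,\quad N'\geq0 .
$$
The sets $\M_j$, called {\it ends}, are pairwise disjoint, and the following conditions hold.

\medskip
\noindent
{\bf (A-1)} {\it The closure of $\mathcal K$ is compact.}

\medskip
\noindent
{\bf (A-2)} {\it There are compact $(n-1)$-dimensional Riemannian orbifolds $(M_j,h_j)$ such that $\M_j$ is diffeomorphic to $M_j\times(1,\infty)$ if $j\leq N$ (a cusp), and to $M_j\times(0,1)$ if $j>N$ (a regular end).}

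\medskip
\noindent
{\bf (A-3)} {\it Each end is covered by product uniformizing charts with coordinates $(x,y)$, in which $ds^2=y^{-2}\bar g$. On a cusp, $\bar g=(dy)^2+h_j$. On a regular end, each coefficient $a$ of $\bar g-(dy)^2-h_j$ satisfies, for some $\epsilon_0>0$ and all $\alpha,\beta$,}
$$
|\partial_x^\alpha(y\partial_y)^\beta a|\leq C_{\alpha\beta}(1+|\log y|)^{-\min(|\alpha|+\beta,1)-1-\epsilon_0}.
$$

Let $A$ be the self-adjoint realization of $-\Delta$ in $L^2(\M)$ (Lemma \ref{L:sa}), and put $H=A-(n-1)^2/4$. Fix a smooth function $r\geq0$ on $\M$ which, outside a compact set, equals $|\log y|$ on each end. We write $u\in\B^*$, respectively $u\in\B^*_0$, if
$$
\int_{r<T}|u|^2\,dV=O(T),\quad\text{respectively}\quad o(T),\qquad T\to\infty .
$$
A smooth function $u\in\B^*$ is {\it outgoing} at the frequency $k>0$ if, near infinity on each end,
\begin{equation}\label{rad}
\Big(y\partial_y-\frac{n-1}{2}\mp ik\Big)u\in\B_0^* .
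\end{equation}
Here and in \S2 the upper sign refers to cusps and the lower sign to regular ends.

\subsection{Inverse scattering from a cusp}
A cusp contributes only one scattering channel to the ordinary S-matrix. To obtain more information, Isozaki, Kurylev and Lassas admitted solutions which grow exponentially in the cusp. They proved that the resulting generalized S-matrix determines $\M$, for surfaces in \cite{IKL11} and for orbifolds of any dimension in \cite{IKL13}. Isozaki and Lassas \cite{IL20} treat more general ends and conic singularities. These works first develop the direct problem, including the limiting absorption principle and a spectral representation. They then pass to a Neumann-to-Dirichlet or source-to-solution map, and apply the boundary control method of Belishev and Kurylev \cite{Be87,BK92}. In \cite{IKL13} this last step is an induction over geodesic balls, in which one has to keep track of the injectivity radius and the singular set.

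Reconstruction from data on an open set has been studied for complete smooth manifolds in \cite{HLOS}, for compact limits of collapsing manifolds in \cite{KLLY}, and for a class of compact RCD spaces in \cite{HL26}. Like the works above, these depend on the unique continuation theorem of Tataru \cite{Ta95}. The recently announced solution of the anisotropic Calder\'on problem \cite{OA26} concerns compact smooth manifolds of dimension at least three, and is not used here.

\subsection{Main result}
We first recall the data. Let $\{\varphi_m\}_{m\geq0}$ be an orthonormal basis of $L^2(M_1)$ with $-\Delta_{h_1}\varphi_m=\lambda_m\varphi_m$. On the cusp $\M_1$,
$$
H\big(w(y)\varphi_m\big)=(L_mw)\varphi_m,\qquad L_m=-\Big(y\partial_y-\frac{n-1}{2}\Big)^2+\lambda_my^2 .
$$
For $k>0$, a basis of solutions of $(L_m-k^2)w=0$ is given by
$$
e_m^-=y^{(n-1)/2}I_{-ik}(\sqrt{\lambda_m}\,y),\qquad e_m^+=y^{(n-1)/2}K_{ik}(\sqrt{\lambda_m}\,y)
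$$
if $\lambda_m>0$, and by $e_m^\pm=y^{(n-1)/2\pm ik}$ if $\lambda_m=0$. Let $\chi(y)$ be a smooth cut-off on $\M_1$, equal to $0$ for $y<2$ and to $1$ for $y>3$, and extended by zero to $\M$. The function $\chi e_m^+\varphi_m$ is outgoing. Indeed, for $\lambda_m=0$ it lies in $\B^*$ and the expression \eqref{rad} vanishes for $y>3$, while for $\lambda_m>0$ it decays exponentially together with its derivative.

For $k^2\notin\sigma_p(H)$, the generalized S-matrix is defined in \cite[\S6]{IKL13} through the solutions $\Phi_m$ of the problem
\begin{equation}\label{Phi}
(H-k^2)\Phi_m=0\ \text{ on }\M,\qquad \Phi_m-\chi e_m^-\varphi_m\ \text{ is outgoing}.
\end{equation}
Each Fourier coefficient of $\Phi_m$ solves an ordinary differential equation on $(1,\infty)$, so that on all of $\M_1$
\begin{equation}\label{Smat}
\Phi_m=e_m^-\varphi_m-\sum_{\ell}b_{\ell m}(k)\,e_\ell^+\varphi_\ell .
\end{equation}
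The $(1,1)$ component $\mathcal S_{11}(k)$ of the generalized S-matrix is the matrix $(b_{\ell m}(k))$, up to non-zero normalizing factors which do not depend on the rest of $\M$. When two orbifolds have isometric cusps, we identify the cusps and use the same basis $\{\varphi_m\}$ for both, as in \cite{IKL13}. The following is Theorem 1.1 of that paper.

\begin{theorem}\label{T:main}
Let $\M^{(1)}$, $\M^{(2)}$ satisfy {\rm (A-1), (A-2), (A-3)} and have isometric cusps $\M_1^{(1)}$, $\M_1^{(2)}$. If $\mathcal S_{11}^{(1)}(k)=\mathcal S_{11}^{(2)}(k)$ for every $k>0$ with $k^2\notin\sigma_p(H^{(1)})\cup\sigma_p(H^{(2)})$, then $\M^{(1)}$ and $\M^{(2)}$ are isometric as orbifolds.
\end{theorem}

Since point spectra are countable, \eqref{Smat} shows that Theorem \ref{T:main} is contained in the next statement, which is the one we prove.

\begin{theorem}\label{T:strong}
Let $\M^{(1)}$, $\M^{(2)}$ satisfy {\rm (A-1), (A-2), (A-3)} and have a common cusp $\M_1$. Let $\mathcal E\subset(0,\infty)$ have positive measure. Suppose that, for all $k\in\mathcal E$ and $m\geq0$, there are solutions $\Phi_m^{(i)}$ of \eqref{Phi} on $\M^{(i)}$, $i=1,2$, which agree on $\M_1$. Then there is an orbifold isometry $F:\M^{(1)}\to\M^{(2)}$ which is the identity on $\M_1$.
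\end{theorem}

Solvability of \eqref{Phi} enters Theorem \ref{T:main} only to give its hypothesis a meaning. The proof of Theorem \ref{T:strong} uses no result on the direct problem. The two orbifolds may have different numbers of ends.

\subsection{Riemannian orbifolds}
Every $p\in\M$ has a uniformizing chart $\pi_p:\widetilde B\to B(p,\rho)$. Here $\widetilde B$ is a Riemannian ball with centre $\tilde p$, which we may take to be convex and normal. A finite group $G_p\subset SO(n)$ acts on it faithfully by isometries fixing $\tilde p$. The fibres of $\pi_p$ are the orbits, and the distance $d$ between two points of $B(p,\rho)$ is the least distance $\tilde d$ between their lifts. In particular, $d(p,\pi_p\tilde x)=\tilde d(\tilde p,\tilde x)$. Smoothness, $\nabla$, $\Delta$ and the volume $dV$ are defined through the charts.

The point $p$ is {\it regular} if $G_p$ is trivial, and the regular points form a Riemannian manifold $\M_{reg}$. The singular points lift to the set $\Sigma_p\subset\widetilde B$ of points with non-trivial stabilizer. As $G_p\subset SO(n)$, this is a finite union of submanifolds of codimension at least two. Away from $\Sigma_p$, the map $\pi_p$ is a local isometry. Globally, $d$ is the length distance. By the Hopf--Rinow theorem for length spaces \cite[\S2.5]{BBI}, closed balls are compact and any two points are joined by a shortest path.

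An {\it orbifold isometry} is a homeomorphism $F:\M\to\M'$ with the following two properties.

\smallskip
\noindent
{\bf (I-1)} {\it $F$ restricts to a Riemannian isometry of $\M_{reg}$ onto $\M'_{reg}$.}

\smallskip
\noindent
{\bf (I-2)} {\it For each singular point $p$ there is a Riemannian isometry $\widetilde F$ between sufficiently small charts centred at $p$ and $F(p)$, such that $\pi'_{F(p)}\circ\widetilde F=F\circ\pi_p$ and $\widetilde FG_p\widetilde F^{-1}=G'_{F(p)}$.}

\subsection{Plan of the paper}
In \S2 we damp a given outgoing solution by the factor $e^{-\delta r}$ and find that it yields a boundary value of the resolvent. This computation replaces the direct scattering theory. In \S3 we conclude that the spectral measures of the two orbifolds agree on $L^2(\M_1)$.

In \S4 we show that the waves issued from an open set $V$ during the time $T$ span the $L^2$ space of the $T$-neighbourhood of $V$. This is the basic principle of the boundary control method \cite{Be87,BK92}. It depends on Tataru's theorem, and we include a proof of the case we need. The Gaussian transform in that proof goes back to Robbiano \cite{Ro91}, and the concluding argument from complex analysis to Tataru \cite{Ta95}. We choose the weight so that the ordinary elliptic Carleman estimate suffices. The usual proof, by a Carleman estimate with a non-local weight, is presented in \cite{LL23}.

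In \S5 we apply the result of \S4 twice. The first application gives a homeomorphism $F$. Here we use Belishev's idea of recovering a manifold as the spectrum of the algebra generated by distance functions; see Belishev--Demchenko \cite{BD13}, and also \cite{Be12}. The second application shows that $F$ preserves distances, so no coordinates have to be constructed. That the distance determines the orbifold structure is known (see \cite[\S7]{IKL13} and \cite[\S2.1]{La18}), and we give a direct proof.

All results used without proof are classical. The Carleman estimate is stated as Theorem \ref{T:Carleman}. Below, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, and $R(z)=(H-z)^{-1}$. For open $V$, we regard $L^2(V)$ as a subspace of $L^2(\M)$ and put $V_T=\{x\,;\,d(x,V)<T\}$. The algebra of continuous functions on $X$ which tend to zero at infinity is denoted by $C_0(X)$.


\section{Outgoing solutions and the resolvent}

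\subsection{Self-adjointness}
Far out on an end we have $r=\pm\log y$. Summing over the coordinates $i$, we find
$$
\nabla r=\pm y\,\bar g^{iy}\partial_i,\qquad
\Delta r=\mp(n-1)\bar g^{yy}\pm y\,(\det\bar g)^{-1/2}\partial_i\big((\det\bar g)^{1/2}\bar g^{iy}\big).
$$
Hence (A-3) gives, as $r\to\infty$,
\begin{equation}\label{r}
|\nabla r\mp y\partial_y|\to0,\qquad \Delta r\to\mp(n-1).
\end{equation}
In particular, $|\nabla r|$ and $\Delta r$ are bounded.

\begin{lemma}\label{L:sa}
(1) The operator $-\Delta$ is essentially self-adjoint on $C_c^\infty(\M)$. Thus its closure $A\geq0$ has the domain $\{u\in L^2\,;\,\Delta u\in L^2\}$.

\noindent
(2) If $u$ is smooth and $u,\Delta u\in\B^*$, then $|\nabla u|\in\B^*$.
\end{lemma}

Proof. Take a smooth real cut-off $\eta=\eta_0(r/T)$, equal to $1$ for $r\leq T$ and to $0$ for $r\geq2T$. Then $|\nabla\eta|\leq C/T$, and for smooth $u$,
$$
\|\nabla(\eta u)\|^2=\|u\nabla\eta\|^2-{\rm Re}\,(\Delta u,\eta^2u).
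$$
This proves (2). If $u\in L^2$ and $\Delta u=u$ weakly, then $u$ is smooth, and the identity gives $\|\eta u\|\leq C\|u\|/T$. So $u=0$, which proves (1). \qed

\subsection{Boundary values of the resolvent}

\begin{lemma}\label{L:bv}
Let $k>0$ and $f\in C_c^\infty(\M)$. If $v$ is an outgoing solution of $(H-k^2)v=f$, then
$$
\lim_{\epsilon\downarrow0}\,(R(k^2+i\epsilon)f,f)=(v,f).
$$
\end{lemma}

Proof. Put $D=\nabla r\cdot\nabla+\frac12\Delta r-ik$. Since $v,|\nabla v|\in\B^*$ by Lemma \ref{L:sa} (2), it follows from \eqref{rad} and \eqref{r} that $Dv\in\B_0^*$. For $\delta>0$, let $z=k^2+2ik\delta$ and $v_\delta=e^{-\delta r}v$. By the product rule,
$$
(H-z)v_\delta=f+g_\delta,\qquad
g_\delta=(e^{-\delta r}-1)f+\delta e^{-\delta r}\big(2Dv-\delta|\nabla r|^2v\big).
$$
The formula
$$
\|e^{-\delta r}w\|^2=\int_0^\infty2\delta e^{-2\delta T}\Big(\int_{r<T}|w|^2dV\Big)dT
$$
shows that, as $\delta\to0$, $\|e^{-\delta r}w\|$ is $O(\delta^{-1/2})$ for $w\in\B^*$ and $o(\delta^{-1/2})$ for $w\in\B_0^*$. Hence $v_\delta\in L^2$ and $\|g_\delta\|=o(\delta^{1/2})$. By Lemma \ref{L:sa} (1), $v_\delta=R(z)(f+g_\delta)$.

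Let $Q(z)=(R(z)f,f)$. The spectral theorem gives $\|R(\bar z)f\|^2={\rm Im}\,Q(z)/(2k\delta)$. Therefore
$$
|(v_\delta,f)-Q(z)|=|(g_\delta,R(\bar z)f)|\leq o(1)\,|Q(z)|^{1/2}.
$$
As $(v_\delta,f)\to(v,f)$, this inequality shows first that $Q(z)$ stays bounded, and then that $Q(z)\to(v,f)$. \qed


\section{Generalized S-matrix}

\begin{lemma}\label{L:meas}
Under the assumptions of Theorem \ref{T:strong}, we have
$$
(b(A^{(1)})f,g)=(b(A^{(2)})f,g),\qquad f,g\in L^2(\M_1),
$$
for every bounded Borel function $b$.
\end{lemma}

Proof. Let $k\in\mathcal E$ and $f=\theta(y)\varphi_m$ with $\theta\in C_c^\infty((1,\infty))$. Let $w$ be the solution of the ordinary differential equation $(L_m-k^2)w=\theta$ which vanishes near $y=1$. For large $y$ it has the form $w=\alpha e_m^-+\beta e_m^+$. Extend $w\varphi_m$ by zero and put
$$
v^{(i)}=w\varphi_m-\alpha\Phi_m^{(i)},\qquad i=1,2 .
$$
Then $(H^{(i)}-k^2)v^{(i)}=f$. Outside a compact set,
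$$
v^{(i)}=\beta\chi e_m^+\varphi_m-\alpha\big(\Phi_m^{(i)}-\chi e_m^-\varphi_m\big),
$$
so $v^{(i)}$ is outgoing. Moreover, $v^{(1)}=v^{(2)}$ on $\M_1$. By linearity, solutions with these three properties exist whenever $f$ is a finite sum of such products.

Fix such a sum $f$, and put $Q_i(z)=(R^{(i)}(z)f,f)$ for ${\rm Im}\,z>0$. By Lemma \ref{L:bv}, $Q_1$ and $Q_2$ have the same finite vertical limit at $k^2$ for every $k\in\mathcal E$. Since both have non-negative imaginary part, the holomorphic function
$$
\frac1{Q_1(z)+\sqrt{-1}}-\frac1{Q_2(z)+\sqrt{-1}}
$$
is bounded in the upper half plane. Its boundary values vanish on a set of positive measure, so it is identically zero by the theorem of F. and M. Riesz \cite[Chap.~17]{Ru87}. Thus $Q_1=Q_2$, and by Stieltjes inversion the two spectral measures of $f$ coincide. These $f$ form a dense subspace of $L^2(\M_1)$, so polarization and continuity finish the proof. \qed


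\section{Wave equation on orbifolds}

\subsection{Local unique continuation}
We use the elliptic Carleman estimate in the following form; see \cite[Theorem 8.3.1]{Ho63} or \cite{LRL12}.

\begin{theorem}\label{T:Carleman}
Let $P$ be the Laplace--Beltrami operator of a smooth Riemannian manifold, and $\phi$ a smooth real function near a point $o$ with $\nabla\phi(o)\neq0$. Put $\nu=\nabla\phi(o)/|\nabla\phi(o)|$, and suppose that the Hessian at $o$ satisfies
\begin{equation}\label{sub}
\nabla^2\phi(\nu,\nu)+\nabla^2\phi(\xi,\xi)>0\quad\text{for all unit vectors }\xi\perp\nu .
\end{equation}
Then there are a neighbourhood $\Omega$ of $o$ and constants $C,\mu_0$ such that
$$
\|e^{\mu\phi}w\|\leq C\|e^{\mu\phi}Pw\|,\qquad w\in C_c^\infty(\Omega),\quad\mu\geq\mu_0 .
$$
\end{theorem}

Condition \eqref{sub} is H\"ormander's sub-ellipticity condition. Indeed, the Poisson bracket of the real and imaginary parts of $|\xi|^2-|\nabla\phi|^2+2i\xi\cdot\nabla\phi$ is $4\nabla^2\phi(\xi,\xi)+4\nabla^2\phi(\nabla\phi,\nabla\phi)$.

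The next lemma is a special case of the theorem of \cite{Ta95}. A reader who prefers to quote that theorem may pass to Subsection 4.2.

\begin{lemma}\label{L:UC}
Let $X$ be a Riemannian manifold, and let $u\in C^\infty(\R\times X)$ solve $\partial_t^2u=\Delta u$. Assume that $u$ and each of its derivatives are bounded on $\R\times K$ for every compact $K\subset X$. Let $\theta(t)$ and $\psi(x)$ be smooth real functions near $0\in\R$ and $x_0\in X$, with
$$
\theta(0)=\psi(x_0)=0,\qquad|\theta'(0)|<1<|\nabla\psi(x_0)| .
$$
If $\psi(x)\leq\theta(t)$ for all $(t,x)\in\supp u$ near $(0,x_0)$, then $(0,x_0)\notin\supp u$.
\end{lemma}

Proof. {\it Step 1}. Put $q(\tau)=\epsilon\tau+\tau^2$ and $a=\epsilon\theta'(0)/2$. We claim that, for each small $\epsilon>0$,
\begin{equation}\label{supp}
(t+a)^2\geq a^2+q(\psi(x))\quad\text{for all }(t,x)\in\supp u\text{ with }x\text{ near }x_0 .
\end{equation}
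Choose $\delta,C>0$ and $b<1$ such that, for $|t|\leq\delta$, the support hypothesis holds with $x$ near $x_0$, and
$$
\theta(t)^2\leq bt^2,\qquad\theta(t)\leq\theta'(0)t+Ct^2 .
$$
Let $\epsilon\leq\min\{\delta/2,(1-b)/C\}$, and take $x$ so close to $x_0$ that $\psi(x)\geq-\epsilon/2$ and $q(\psi(x))\leq\delta^2/2$. The function $q$ increases on $[-\epsilon/2,\infty)$. So if $(t,x)\in\supp u$ and $|t|\leq\delta$, then
$$
q(\psi(x))\leq q(\theta(t))\leq2at+(\epsilon C+b)t^2\leq2at+t^2 .
$$
If $|t|\geq\delta$, then $2at+t^2\geq\delta^2/2\geq q(\psi(x))$. This proves \eqref{supp}.

{\it Step 2}. Give $\R_s\times X$ the product metric, whose Laplacian is $P=\partial_s^2+\Delta$. Near $o=(0,x_0)$, put
$$
\phi_0(s,x)=a^2+q(\psi(x))-s^2,\qquad\phi=\phi_0-\epsilon\big(s^2+d(x,x_0)^2\big).
$$
At $o$ we have $\phi=a^2$, $\nabla\phi=\epsilon\nabla\psi$ and $\nabla^2\phi=2(d\psi)^2-2(ds)^2+O(\epsilon)$. The left-hand side of \eqref{sub} is thus at least $2|\nabla\psi(x_0)|^2-2-O(\epsilon)$. We fix $\epsilon$ so small that this is positive and Step 1 applies.

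For $\mu\geq1$, let
$$
v_\mu(s,x)=\int_{\R}e^{-\mu(t+a-is)^2}u(t,x)\,dt .
$$
By integration by parts, applying $\partial_s$ to $v_\mu$ amounts to applying $i\partial_t$ to $u$. Hence $Pv_\mu=0$. By \eqref{supp}, the modulus of the kernel on $\supp u$ is at most $e^{-(\mu-1)\phi_0}e^{s^2-(t+a)^2}$. Therefore
$$
|v_\mu|+|\nabla v_\mu|\leq Ce^{-\mu\phi_0}\quad\text{near }o .
$$
Take a cut-off $\eta$ with small support, equal to $1$ near $o$. There is $c>0$ such that $\phi\leq\phi_0-2c$ on $\supp\nabla\eta$. For large $\mu$, Theorem \ref{T:Carleman} gives
$$
\|e^{\mu\phi}\eta v_\mu\|\leq C\|e^{\mu\phi}[P,\eta]v_\mu\|\leq Ce^{-2c\mu}.
$$
On a smaller neighbourhood of $o$ we have $\eta=1$ and $\phi\geq a^2-c$. There the $L^2$ norm of $v_\mu$ is $O(e^{-\mu\sigma^2})$, where $\sigma=(a^2+c)^{1/2}$. By the interior estimate for harmonic functions,
\begin{equation}\label{decay}
|v_\mu(0,x)|\leq Ce^{-\mu\sigma^2}\quad\text{for }x\text{ near }x_0\text{ and large }\mu .
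\end{equation}

{\it Step 3}. Fix such an $x$ and put $w(t)=u(t-a,x)+u(-t-a,x)$, so that $v_\mu(0,x)=\int_0^\infty e^{-\mu t^2}w(t)\,dt$. The function
$$
G(\mu)=\int_0^\sigma e^{\mu(\sigma^2-t^2)}w(t)\,dt
$$
is entire of exponential type, and is bounded for ${\rm Re}\,\mu\leq0$. It is also bounded on the positive axis. This follows from \eqref{decay}, since the corresponding integral over $(\sigma,\infty)$ is bounded for $\mu\geq1$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, $G$ is bounded, hence constant. Letting $\mu\to-\infty$ gives $G=0$, and uniqueness for the Laplace transform gives $w=0$ on $[0,\sigma]$.

Thus $t\mapsto u(t-a,x)$ is odd on $(-\sigma,\sigma)$. Since $\supp\partial_tu\subset\supp u$, the same argument applies to $\partial_tu$, with the same $a$, $\sigma$ and neighbourhoods. An odd function whose derivative is odd vanishes. As $|a|<\sigma$, we conclude that $u=0$ near $(0,x_0)$. \qed

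\subsection{Domains of influence}
Put $\mathcal C(t)=\cos(t\sqrt A)$.

\begin{theorem}\label{T:span}
For every non-empty open set $V\subset\M$ and every $T>0$,
$$
\overline{\rm span}\,\{\mathcal C(t)f\,;\,f\in L^2(V),\ |t|<T\}=L^2(V_T).
$$
\end{theorem}

Proof. The inclusion $\subset$ is finite speed of propagation. By density we may take $f\in C_c^\infty(V)$. Put $u(t)=\mathcal C(t)f$, $\rho=\min\{d(\cdot,V),T\}$ and
$$
E(t)=\int e^{2\mu\rho}\big(|\partial_tu|^2+|\nabla u|^2\big)dV,\qquad\mu>0 .
$$
Integration by parts, justified by the cut-offs of Lemma \ref{L:sa}, gives
$$
|E'(t)|\leq4\mu\int e^{2\mu\rho}|\partial_tu|\,|\nabla u|\,dV\leq2\mu E(t).
$$
So $E(t)\leq e^{2\mu|t|}\|\nabla f\|^2$. Letting $\mu\to\infty$, we see that $\partial_tu=0$ outside $V_T$ for $|t|<T$. Hence $u(t)\in L^2(V_T)$.

For the opposite inclusion, let $g$ be orthogonal to the left-hand side. Then $u(t)=\mathcal C(t)g$ vanishes on $V$ for $|t|<T$, and we must show that $g=0$ on $V_T$. Convolution in $t$ with an even mollifier $\omega$ replaces $g$ by $\widehat\omega(\sqrt A)g$, and decreases $T$ by an arbitrarily small amount. So we may assume that $g\in D(A^j)$ for all $j$. By elliptic regularity, the lift of $u$ to any chart is then smooth and has the bounds required in Lemma \ref{L:UC}.

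Suppose that $(0,x_1)\in\supp u$ with $d(x_1,p)<T$ for some $p\in V$. Choose $\kappa>1$ and $\epsilon>0$ with $\epsilon+\kappa d(x_1,p)<T$, and put $\beta(t)=(t^2+\epsilon^2)^{1/2}$. The proper function
$$
\beta(t)+\kappa\,d(x,p)
$$
attains its minimum over $\supp u$ at some point $(t_0,x_0)$. The minimum is less than $T$, so $|t_0|<T$. Hence $x_0\notin V$, and in particular $x_0\neq p$.

We replace $d(\cdot,p)$ by a smooth upper barrier, as in Calabi \cite{Ca58}. Take $q\neq x_0$ close to $x_0$ on a shortest path from $x_0$ to $p$, and lift it to $\tilde q$ in the chart $\pi$ centred at $x_0$. Then
$$
d(\pi\tilde x,p)\leq\tilde d(\tilde x,\tilde q)+d(q,p),
$$
with equality at the centre $\tilde x_0$. Put
$$
\psi(\tilde x)=\kappa\big(\tilde d(\tilde x_0,\tilde q)-\tilde d(\tilde x,\tilde q)\big),\qquad\theta(t)=\beta(t_0+t)-\beta(t_0).
$$
By minimality, $\psi\leq\theta$ on the support of $u(t_0+t,\pi\tilde x)$, and this support contains $(0,\tilde x_0)$. But $\psi$ is smooth near $\tilde x_0$, and $|\theta'(0)|<1<\kappa=|\nabla\psi|$. This contradicts Lemma \ref{L:UC}. \qed


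\section{Orbifold isomorphism}

\subsection{Two geometric lemmas}

\begin{lemma}\label{L:sep}
Let $U\subset\M$ be open and non-empty. If $d(x,p)=d(x',p)$ for all $p\in U$, then $x=x'$.
\end{lemma}

Proof. Take $p\in U$ with $p\neq x$, and a unit speed shortest path $c:[0,\ell]\to\M$ from $p$ to $x$. For small $\epsilon>0$ we have $c(\epsilon)\in U$, so $d(c(\epsilon),x')=\ell-\epsilon$. Since $d(p,x')=\ell$, there is a shortest path $c':[0,\ell]\to\M$ from $p$ to $x'$ which agrees with $c$ on $[0,\epsilon]$. Let $[0,t_0]$ be the largest initial interval on which $c=c'$, and suppose that $t_0<\ell$.

For small $s>0$, lift $c(t_0-s)$, $c(t_0+s)$ and $c'(t_0+s)$ to points $\tilde a$, $\tilde b$ and $\tilde b'$ of the chart centred at $c(t_0)$. All three are at distance $s$ from the centre, while $\tilde d(\tilde a,\tilde b)\geq2s$ and $\tilde d(\tilde a,\tilde b')\geq2s$. The broken geodesics from $\tilde a$ through the centre to $\tilde b$ and to $\tilde b'$ are therefore minimizing, and have no corner. So $\tilde b=\tilde b'$, which contradicts the maximality of $t_0$. \qed

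\begin{lemma}\label{L:lift}
A distance-preserving bijection $F:\M\to\M'$ between $n$-dimensional Riemannian orbifolds is an orbifold isometry.
\end{lemma}

Proof. The volume is the $n$-dimensional Hausdorff measure, so $F$ preserves it. The ratio of the volume of $B(p,\rho)$ to that of a Euclidean ball of radius $\rho$ tends to $1/\#G_p$ as $\rho\to0$. Hence $F(\M_{reg})=\M'_{reg}$. A locally distance-preserving homeomorphism between Riemannian manifolds is a smooth isometry \cite{MS39}, so (I-1) holds.

Let $\pi$, $\pi'$ be charts centred at $p$ and $p'=F(p)$. Choose $\rho>0$ so small that every point within distance $\rho$ of $\tilde p$ or $\tilde p'$ is the centre of a normal ball of radius $2\rho$ inside its chart. Take $\tilde x\in B(\tilde p,\rho)\setminus\Sigma_p$ and a lift $\tilde x'$ of $F(\pi\tilde x)$. Then $\tilde x'\in B(\tilde p',\rho)\setminus\Sigma_{p'}$. Consider the linear isometry $L=(d\pi')^{-1}\,dF\,d\pi$ between the tangent spaces at $\tilde x$ and $\tilde x'$, and the diffeomorphism
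$$
\widetilde F=\exp_{\tilde x'}\circ L\circ\exp_{\tilde x}^{-1}:B(\tilde x,2\rho)\to B(\tilde x',2\rho).
$$
The sets $\Sigma_p$ and $\Sigma_{p'}$ have codimension at least two. So for almost every $v$ with $|v|<2\rho$, the geodesics $\exp_{\tilde x}tv$ and $\exp_{\tilde x'}tLv$, $0\leq t\leq1$, avoid them. For such $v$, the curves $F(\pi(\exp_{\tilde x}tv))$ and $\pi'(\exp_{\tilde x'}tLv)$ are geodesics of $\M'_{reg}$ with the same initial data, and hence coincide. By continuity, $\pi'\circ\widetilde F=F\circ\pi$.

It follows that $\widetilde F$ preserves the metric tensor away from $\Sigma_p$, and so everywhere. It also follows that $\widetilde F(\tilde p)=\tilde p'$, since $\tilde p'$ is the only lift of $p'$. Thus $\widetilde F$ restricts to an isometry of $B(\tilde p,\rho)$ onto $B(\tilde p',\rho)$.

For $\gamma\in G_p$, the isometry $\widetilde F\gamma\widetilde F^{-1}$ preserves each fibre of $\pi'$. Near a point outside $\Sigma_{p'}$ it therefore agrees with one element of $G'_{p'}$. Two isometries of a connected manifold which agree on an open set are equal, so $\widetilde FG_p\widetilde F^{-1}\subset G'_{p'}$. The reverse inclusion follows by symmetry, and (I-2) holds. \qed

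\subsection{Proof of Theorem \ref{T:strong}}
{\it Step 1}. By Lemma \ref{L:meas},
$$
(\mathcal C^{(1)}(t)f,\mathcal C^{(1)}(s)g)=(\mathcal C^{(2)}(t)f,\mathcal C^{(2)}(s)g),\qquad f,g\in L^2(\M_1),\quad t,s\in\R .
$$
By Theorem \ref{T:span} with $T\to\infty$, the vectors $\mathcal C^{(i)}(t)f$ span a dense subspace of $L^2(\M^{(i)})$. Hence there is a unitary operator
$$
W:L^2(\M^{(1)})\to L^2(\M^{(2)}),\qquad W\mathcal C^{(1)}(t)f=\mathcal C^{(2)}(t)f\quad(f\in L^2(\M_1)).
$$
It is the identity on $L^2(\M_1)$. Since $2\mathcal C(t)\mathcal C(s)=\mathcal C(t+s)+\mathcal C(t-s)$, we have $W\mathcal C^{(1)}(t)=\mathcal C^{(2)}(t)W$. So Theorem \ref{T:span} gives, for non-empty open sets $V\subset\M^{(1)}$ and $V'\subset\M^{(2)}$,
\begin{equation}\label{key}
WL^2(V)=L^2(V')\quad\Longrightarrow\quad WL^2(V_T)=L^2(V'_T)\quad\text{for all }T>0 .
\end{equation}

{\it Step 2}. We identify bounded functions with multiplication operators. Apply \eqref{key} to a non-empty, relatively compact open set $V=V'\subset\M_1$. It says that $W$ conjugates the indicator function of $\{d^{(1)}(\cdot,V)<T\}$ to that of $\{d^{(2)}(\cdot,V)<T\}$. Every $b\in C_0([0,\infty))$ is a uniform limit of linear combinations of indicator functions of intervals $[0,T)$. Hence
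$$
W\,b\big(d^{(1)}(\cdot,V)\big)\,W^{-1}=b\big(d^{(2)}(\cdot,V)\big).
$$
The functions $b(d^{(i)}(\cdot,V))$ belong to $C_0(\M^{(i)})$, because closed balls are compact. As $b$ and $V$ vary, they form a family which is closed under complex conjugation and has no common zero. This family separates points, as one sees by shrinking $V$ to a point and using Lemma \ref{L:sep}. By the Stone--Weierstrass theorem it generates $C_0(\M^{(i)})$.

The norm of multiplication by a continuous function is its supremum norm. So conjugation by $W$ is an isomorphism of the $C^*$-algebra $C_0(\M^{(1)})$ onto $C_0(\M^{(2)})$. By Gelfand's theorem it is induced by a homeomorphism $F:\M^{(1)}\to\M^{(2)}$, that is,
$$
WaW^{-1}=a\circ F^{-1},\qquad a\in C_0(\M^{(1)}).
$$
For open $V$, the space $L^2(V)$ is the closed span of the ranges of the operators $a\in C_0(V)$. Therefore
\begin{equation}\label{spatial}
WL^2(V)=L^2(F(V))\quad\text{for every open }V\subset\M^{(1)} .
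\end{equation}

{\it Step 3}. Note that two open sets with the same $L^2$ space have the same closure. By \eqref{spatial}, we may apply \eqref{key} to any non-empty open $V$ and $V'=F(V)$. This gives
$$
L^2(F(V_T))=WL^2(V_T)=L^2(F(V)_T).
$$
Now let $d^{(1)}(x,x')<T$. For every open $V\ni x$ we have $x'\in V_T$, so $F(x')$ lies in the closure of $F(V)_T$. Shrinking $V$ to $x$, we obtain $d^{(2)}(F(x),F(x'))\leq T$. Thus $F$ does not increase distances, and by symmetry neither does $F^{-1}$. By Lemma \ref{L:lift}, $F$ is an orbifold isometry.

Finally, for open $V\subset\M_1$, \eqref{spatial} gives $L^2(F(V))=L^2(V)$, so $F(V)\subset\overline V$. Shrinking $V$ to a point shows that $F$ is the identity on $\M_1$. This proves Theorem \ref{T:strong}, and with it Theorem \ref{T:main}. \qed


\end{document}
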